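\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title{Connectedness of non-klt loci by lifting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B)$ be a pair and $X\to Z$ a contraction with $-(K_X+B)$ nef over $Z$. Birkar and Filipazzi--Svaldi proved that the non-klt locus has at most two connected components over each point of $Z$, and that two components force a birational $\PP^1$-fibration. We give a short proof of this theorem which does not use the minimal model program. The fibration is constructed directly from Nadel vanishing.

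We also give a short proof of the theorem by which Birkar answered a question of Gross on log Calabi--Yau minimal models.
\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

Let $(X,B)$ be a pair and let $X\to Z$ be a contraction. The connectedness lemma of Shokurov \cite[5.7]{Sho92} and Koll\'ar \cite[Theorem 17.4]{K92} says that the fibres of $\Nklt(X,B)\to Z$ are connected when $-(K_X+B)$ is nef and big over $Z$. Its proof is one application of a vanishing theorem.

The pair $(\PP^1,p_1+p_2)$ shows that bigness cannot be dropped, but this is essentially the only obstruction. Results of this kind were proved for surfaces by Shokurov \cite[Theorem 6.9]{Sho92} and Prokhorov \cite[\S 3.3]{Pro}, and for lc log Calabi--Yau pairs by Fujino \cite{Fuj00} in dimension three and by Koll\'ar and Kov\'acs \cite{KK} in any dimension. Hacon and Han \cite{HH} treated nef $-(K_X+B)$ up to dimension four and conjectured that there are never more than two components. Birkar \cite{Bir} and Filipazzi and Svaldi \cite{FS} independently proved the conjecture. The aim of this paper is to show that their theorem, like the original lemma, is a direct consequence of vanishing.

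\bigskip
\textbf{Non-klt loci of anti-nef pairs.}
The main statement is the following \cite[Theorem 1.2]{Bir}. The divisor $B\ge 0$ has real coefficients, nothing is assumed about singularities, and the point $z$ need not be closed.

\begin{thm}\label{t-main}
Let $(X,B)$ be a pair and $X\to Z$ a contraction with $-(K_X+B)$ nef over $Z$. Suppose that $\Nklt(X,B)\to Z$ has a disconnected fibre over $z\in Z$. Then:
\begin{enumerate}
\item this fibre has exactly two connected components, and $\Nklt(X,B)$ maps onto $Z$;
\item $(X,B)$ is lc over a neighbourhood of $z$. After replacing $Z$ with an \'etale neighbourhood of $z$, there are a resolution $\phi\colon X'\to X$ and a contraction $X'\to Y'/Z$ whose general fibre $F'$ satisfies
$$
(F',B'|_{F'})\simeq(\PP^1,p_1+p_2),\qquad p_1\ne p_2,
$$
where $K_{X'}+B'=\phi^*(K_X+B)$. Exactly two components $S',T'$ of $B'$ have coefficient $\ge 1$. They are disjoint and horizontal over $Y'$, and $\phi(S'),\phi(T')$ are the two connected components of $\Nklt(X,B)$.
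\end{enumerate}
\end{thm}

The criteria of \cite[Theorem 1.3]{Bir} follow at once. The threshold $\tau_S$ is defined in \ref{ss-tau}.

\begin{thm}\label{t-criteria}
Let $(X,B)$ be a pair and $X\to Z$ a contraction with $L:=-(K_X+B)$ nef over $Z$. Each of the following conditions implies that $\Nklt(X,B)\to Z$ has connected fibres:
\begin{enumerate}
\item $L$ is big over $Z$;
\item $\Nklt(X,B)$ does not map onto $Z$;
\item $\tau_S(L/Z)>0$ for all non-klt places $S$ of $(X,B)$.
\end{enumerate}
\end{thm}

All the proofs of Theorem \ref{t-main} that we know of, even when $K_X+B\sim_\Q 0$, depend on the minimal model program (MMP). The proof in \cite{Bir} passes to a dlt model and then runs three MMPs, following the connected components through each of them. The first may be infinite and shows that the non-klt locus dominates $Z$, the second produces the fibration, and the third rules out further non-klt places. The proof in \cite{FS} uses the MMP together with a canonical bundle formula for generalised pairs. The recent extension to K\"ahler varieties by Das \cite{Das} follows the approach of \cite{Bir}.

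Our proof uses resolution of singularities, Nadel vanishing, and elementary commutative algebra. To see the idea, suppose that $(X,B)$ is projective and log smooth, and that $\rddown{B}=P+Q$ with $P,Q$ non-zero and disjoint. If $D$ is a big divisor with no base points on $P$, then vanishing gives
$$
H^0(D)=H^0(D-P)+H^0(D-Q).
$$
So $|D-Q|$ cuts out the same linear system on $P$ as $|D|$ does. In particular it has no base points on $P$, and we can repeat the argument as long as the divisor stays big. Starting from a very ample $H$, we arrive at a divisor $H-mQ$ which is not big but whose sections still embed $P$. It therefore defines a rational map whose fibres are curves, and these curves meet $Q$ and every component of $P$. Computing the degree of $K_X+B$ on one of them gives the theorem. For example, if $X=\PP^1\times Y$ and $P,Q$ are the fibres over $0,\infty\in\PP^1$, then the process stops when $H-mQ$ is a pullback from $Y$.

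The general case needs two more observations. On a resolution, $H$ has to be chosen so that exceptional divisors of negative coefficient contribute no new sections (Lemma \ref{l-saturated}). Over a base $Z$, one has to see that the process stops even if $Q$ is vertical (Lemma \ref{l-chevalley}).

The ingredients have well-known sources. A single lifting step is a twisted form of the argument of Shokurov and Koll\'ar. The condition on $H$ is a form of Shokurov's saturation \cite{Sho03}. Lemma \ref{l-chevalley} is an application of Chevalley's lemma \cite{Che}, and the final degree count appears in the earlier proofs. What seems to be new is the iteration, and its use in place of the MMP to construct the fibration.

\bigskip
\textbf{Non-klt loci for mirror symmetry.}
The other main result of \cite{Bir} is the next theorem \cite[Theorem 1.4]{Bir}. Combined with Theorem \ref{t-main}, it answers a question of Gross on connectedness of boundaries of strata; see \cite[Corollaries 1.5 and 1.6]{Bir} for the deduction.

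\begin{thm}\label{t-mirror}
Let $(X,B)$ be a projective $\Q$-factorial dlt pair such that $B$ is a $\Q$-divisor and $K_X+B$ is pseudo-effective. Let $x$ be a zero-dimensional non-klt centre and $E$ the exceptional divisor of the blowup of $x$. If $\tau_E(K_X+B)=0$, then some MMP on $K_X+B$ ends with a model $(X',B')$ on which $K_{X'}+B'\sim_\Q 0$.
\end{thm}

In \cite{Bir} it is also assumed that $x\notin{\bf B}_-(K_X+B)$, which we do not need. Here the MMP is part of the statement, and we do use it. We begin, as Birkar does, with a Mori fibre space on whose fibres $K_X+B$ is trivial. He then applies a canonical bundle formula and induction on dimension. We observe instead that a curve in a fibre bounds the vanishing order of sections at $x$, which gives numerical dimension zero immediately. The recently announced results on existence of minimal models and abundance \cite{O1,O2} are not used.

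\bigskip
\textbf{Plan of the paper.}
Section 2 fixes notation and contains the two elementary lemmas. Section 3 proves Theorems \ref{t-main} and \ref{t-criteria}, and Section 4, which is independent of it, proves Theorem \ref{t-mirror}. As in \cite{Bir}, all three are obtained for generalised pairs. This costs no extra work, and a reader interested only in pairs may take $M=0$ throughout.

\section{\bf Preliminaries}

Varieties are irreducible and quasi-projective, and resolutions are projective morphisms. A divisor has integer coefficients unless it is called a $\Q$-divisor or an $\R$-divisor.

\subsection{Contractions and divisors}
A projective morphism $f\colon X\to Z$ is a \emph{contraction} if $f_*\OO_X=\OO_Z$. A $\Q$-Cartier $\Q$-divisor is big over $Z$ if and only if it is $\Q$-linearly equivalent to $A+G$ with $A$ ample over $Z$ and $G\ge 0$. We write $\{B\}=B-\rddown{B}$.

For a divisor $D$ on a normal variety, we regard $H^0(D)$ as the space of rational functions $g$ with $g=0$ or $\operatorname{div}(g)+D\ge 0$. Thus, if $E,Q\ge 0$ have no common component, then
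$$
H^0(D)\cap H^0(D+E-Q)=H^0(D-Q).
$$

\subsection{Pseudo-effective thresholds}\label{ss-tau}
Let $L$ be an $\R$-Cartier $\R$-divisor on $X$ which is pseudo-effective over $Z$, and let $S$ be a prime divisor on a resolution $\phi\colon W\to X$. Then $\tau_S(L/Z)$ is the supremum of those $t\ge 0$ for which $\phi^*L-tS$ is pseudo-effective over $Z$. Pulling back and pushing down show that it does not depend on $W$. We omit $Z$ when it is a point.

\subsection{Pairs and generalised pairs}\label{ss-pairs}
Let $X$ be a normal variety, projective over $Z$. A \emph{generalised pair} $(X,B+M)$ over $Z$ \cite{BZ} is given by an $\R$-divisor $B\ge 0$ on $X$ and an $\R$-divisor $\overline M$, nef over $Z$, on a resolution $\overline X\to X$. Here $M$ denotes the pushdown of $\overline M$, and $K_X+B+M$ is required to be $\R$-Cartier. A \emph{pair} is the case $\overline M=0$.

Log resolutions $\phi\colon W\to X$ of $(X,B)$ are always assumed to factor through $\overline X$. We let $M_W$ be the pullback of $\overline M$ and define $B_W$ by
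$$
K_W+B_W+M_W=\phi^*(K_X+B+M).
$$
The components of $B_W$ with negative coefficient are exceptional over $X$. The generalised pair is \emph{lc} if the coefficients of every $B_W$ are $\le 1$. A \emph{non-klt place} is a prime divisor with coefficient $\ge 1$ in some $B_W$, and its image on $X$ is a \emph{non-klt centre}. The union of these centres is $\Nklt(X,B+M)$.

We need two standard facts about a fixed log resolution $W$ \cite[Corollary 2.31]{KM}. First, $\Nklt(X,B+M)$ is the union of the images of the non-klt places which are divisors on $W$. Second, if these divisors are pairwise disjoint and have coefficient $1$ in $B_W$, then there are no other non-klt places, and so $(X,B+M)$ is lc.

\subsection{Multiplier ideals}\label{ss-nadel}
Let $\Delta\ge 0$ be an $\R$-divisor on a smooth variety $W$. The multiplier ideal $\JJ(\Delta)\subseteq\OO_W$ is trivial where $(W,\Delta)$ is klt, decreases when $\Delta$ increases, and satisfies $\JJ(\Delta+E)=\JJ(\Delta)\otimes\OO_W(-E)$ for divisors $E\ge 0$.

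We use Nadel vanishing in the following form \cite[Theorem 3.4.2]{Fuj17}. If $W$ is projective over an affine variety $Z$ and $D$ is a divisor with $D-(K_W+\Delta)$ ample over $Z$, then
$$
H^1(W,\OO_W(D)\otimes\JJ(\Delta))=0.
$$

\subsection{Saturated divisors}
The next lemma provides the substitute for a very ample divisor.

\begin{lem}\label{l-saturated}
Let $X$ be a normal variety, projective over an affine variety $Z$, and let $S_1,\dots,S_r$ be prime divisors on a resolution $W_0$ of $X$. On every sufficiently high resolution $W\to W_0$ there is a base point free divisor $H\ge 0$ such that, writing $S_i$ also for the birational transforms,
\begin{enumerate}
\item no $S_i$ is a component of $H$;
\item $H^0(H)$ contains functions $g_0=1,g_1,\dots,g_n$ which generate the field $k(X)$ and whose restrictions to each $S_i$ generate $k(S_i)$;
\item $H^0(H+E)=H^0(H)$ whenever $E\ge 0$ is exceptional over $X$ and has no $S_i$ as a component.
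\end{enumerate}
\end{lem}

\begin{proof}
Take an affine open subset of $W_0$ meeting every $S_i$, and let $g_0=1,g_1,\dots,g_n$ generate its coordinate ring over $k$. Choose a Weil divisor $A$ on $X$ with all $g_j\in H^0(A)$, and put
$$
V=\{g\in H^0(A)\mid \ord_{S_i}g\ge 0\ \text{for all}\ i\}.
$$
This is a finitely generated $\OO(Z)$-module containing the $g_j$. On every sufficiently high resolution $W$ it generates an invertible sheaf $\OO_W(H)$ of rational functions. The coefficient in $H$ of a prime divisor $\Gamma$ is $\max_{0\ne g\in V}(-\ord_\Gamma g)$. Hence $H$ is effective and base point free, (1) and (2) hold, and the pushdown of $H$ to $X$ is $\le A$. For $E$ as in (3) we get $H^0(H+E)\subseteq V\subseteq H^0(H)$.
\end{proof}

\subsection{Sections vanishing to high order}
The following lemma is obvious when $Q$ dominates $Z$, since then $H^0(H-mQ)=0$ for $m\gg 0$.

\begin{lem}\label{l-chevalley}
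Let $W\to Z$ be a contraction with $W$ smooth and $Z$ affine, and let $W_z$ be the fibre over a point $z\in Z$. Let $H$ and $Q\ge 0$ be divisors on $W$ such that $Q$ meets $W_z$. Then for $m\gg 0$, every element of $H^0(H-mQ)$, viewed as a section of $\OO_W(H)$, vanishes on $W_z$.
\end{lem}

\begin{proof}
Let $(\Lambda,\mm)$ be the completion of $\OO_{Z,z}$ and let $\widehat W=W\times_Z\Spec\Lambda$. The closed points of $\widehat W$ lie on $W_z$, where $\widehat W$ and $W$ have the same completed local rings, so $\widehat W$ is regular. By flat base change $H^0(\OO_{\widehat W})=\Lambda$, so $\widehat W$ is connected, hence integral.

Again by flat base change, $V_m:=H^0(H-mQ)\otimes_{\OO(Z)}\Lambda$ is the module of sections of the pullback of $\OO_W(H)$ which vanish along the pullback of $mQ$. Krull's intersection theorem at a point of $Q\cap W_z$ therefore gives $\bigcap_m V_m=0$. We have to show that $V_m\subseteq\mm V_0$ for $m\gg 0$. This is Chevalley's lemma, whose proof we recall.

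As $V_0/\mm^nV_0$ has finite length, $V_m+\mm^nV_0$ takes a constant value $U_n$ for $m\gg 0$, and $U_n=U_{n+1}+\mm^nV_0$. Given $s_1\in U_1$, choose successively $s_{n+1}\in U_{n+1}$ with $s_{n+1}-s_n\in\mm^nV_0$. The limit of the $s_n$ lies in $V_m+\mm^nV_0$ for all $m,n$. It thus lies in every $V_m$, so it is zero. Hence $s_1\in\mm V_0$, that is, $U_1=\mm V_0$.
\end{proof}

\subsection{\'Etale neighbourhoods}\label{ss-etale}
Let $X\to Z$ be a contraction with $X$ normal, let $N\subseteq X$ be closed, and suppose that the fibre of $N$ over a point $z\in Z$ has $c$ connected components. Then there is a connected affine \'etale neighbourhood $(\tilde Z,\tilde z)\to(Z,z)$ with $k(\tilde z)=k(z)$ such that $N\times_Z\tilde Z$ is a disjoint union of $c$ closed subsets, each meeting the fibre over $\tilde z$. This follows from the Stein factorisation of $N\to Z$, because a finite algebra over the henselisation of $\OO_{Z,z}$ is a product of local rings (cf.\ \cite[4.38.1]{K13}).

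The scheme $X\times_Z\tilde Z$ is normal and connected, so it is a variety, and its map to $\tilde Z$ is a contraction. This base change is compatible with log resolutions and with the divisors $B_W$, and it preserves relative nefness, bigness and pseudo-effectivity.

\section{\bf Non-klt loci of anti-nef pairs}

Theorems \ref{t-main} and \ref{t-criteria} are the case $M=0$ of the next two statements, which are \cite[Theorems 3.5 and 3.1]{Bir}.

\begin{thm}\label{t-main-gen}
Let $X\to Z$ be a contraction and $(X,B+M)$ a generalised pair over $Z$ with $-(K_X+B+M)$ nef over $Z$. Suppose that $N:=\Nklt(X,B+M)$ has a disconnected fibre over $z\in Z$. Then:
\begin{enumerate}
\item this fibre has exactly two connected components, and $N$ maps onto $Z$;
\item $(X,B+M)$ is lc over a neighbourhood of $z$. After replacing $Z$ with an \'etale neighbourhood of $z$, there are a log resolution $X'\to X$ and a contraction $X'\to Y'/Z$ whose general fibre $F'$ satisfies
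$$
(F',B_{X'}|_{F'})\simeq(\PP^1,p_1+p_2),\qquad p_1\ne p_2,\qquad M_{X'}\cdot F'=0.
$$
There are exactly two non-klt places $S',T'$. They are disjoint divisors on $X'$, horizontal over $Y'$, and their images on $X$ are the two connected components of $N$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-criteria-gen}
Theorem \ref{t-criteria} holds for generalised pairs $(X,B+M)$ over $Z$, with $L=-(K_X+B+M)$.
\end{thm}

Vanishing enters only through the following lemma.

\begin{lem}\label{l-lifting}
Let $W$ be a smooth variety, projective over an affine variety $Z$. Assume that
\begin{itemize}
\item $B_W$ is an $\R$-divisor with simple normal crossing support, and $-(K_W+B_W)$ is nef over $Z$;
\item $\rddown{B_W}=P+Q-E$, where $P,Q,E\ge 0$ pairwise have no common component, $P\ne 0$, and $P\cap Q=\emptyset$;
\item $D$ is a divisor such that $\Bs|D|\cap P=\emptyset$, $H^0(D+2E)=H^0(D)$, and $D+E$ is big over $Z$.
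\end{itemize}
Then
$$
H^0(D)=H^0(D-P)+H^0(D-Q).
$$
\end{lem}

\begin{proof}
Write $D+E\sim_\Q A+G$ with $A$ ample over $Z$ and $G\ge 0$. Pick a rational $\epsilon\in(0,1)$ such that $(W,\{B_W\}+\epsilon G)$ is klt. Let $C\in|D|$ be given by a general $k$-linear combination of finitely many generators of the $\OO(Z)$-module $H^0(D)$. By Bertini's theorem on a log resolution, $(W,\{B_W\}+\epsilon G+(1-\epsilon)C)$ is klt outside $\Bs|D|$, in particular near $P$. Put
$$
\Delta=\{B_W\}+\epsilon G+(1-\epsilon)(C+E),\qquad
\FF=\OO_W(D+2E-Q)\otimes\JJ(\Delta).
$$
Near $P$ we have $\JJ(\Delta)\supseteq\OO_W(-E)$ and $Q=0$, hence $\FF\supseteq\OO_W(D)$ there. Moreover
$$
(D+2E-Q-P)-(K_W+\Delta)\sim_\Q-(K_W+B_W)+\epsilon A
$$
is ample over $Z$. So $H^1(\FF(-P))=0$ by \ref{ss-nadel}, and
$$
H^0(\FF)\longrightarrow H^0(\FF/\FF(-P))
$$
is surjective.

Let $s\in H^0(D)$. Near $P$ it is a section of $\FF$, so it defines a global section of $\FF/\FF(-P)$, a sheaf supported on $P$. Lift this section to $s'\in H^0(\FF)\subseteq H^0(D+2E-Q)$. Since $H^0(D+2E)=H^0(D)$, we have $s'\in H^0(D)$. As $E$ and $Q$ have no common component, $s'\in H^0(D-Q)$.

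Now $s-s'$ belongs to $H^0(D)$, and near $P$ it is a section of $\FF(-P)\subseteq\OO_W(D+2E-P)$. As $E$ and $P$ have no common component, $s-s'\in H^0(D-P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main-gen}]
\emph{Step 1.} We first set up the divisors. Let $c\ge 2$ be the number of connected components of the fibre of $N$ over $z$. After the base change of \ref{ss-etale}, $Z$ is affine and $N=N_1\sqcup\dots\sqcup N_c$, where each $N_i$ is closed and meets the fibre over $z$. Put $N_+=N_1$ and $N_-=N_2\sqcup\dots\sqcup N_c$. Until Step 5 we use only that $N$ is the disjoint union of the closed sets $N_+,N_-$ and that both meet the fibre over $z$.

Fix a log resolution $W_0\to X$, obtained by base change from a log resolution of the original generalised pair. Let $S_1,\dots,S_r$ be the components of $B_{W_0}$ with coefficient $\ge 1$ which map into $N_+$. By \ref{ss-pairs}, $r\ge 1$. Lemma \ref{l-saturated} gives a higher log resolution $W$, a divisor $H$ on it, and functions $g_0,\dots,g_n$. Write
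$$
\rddown{B_W}=P+Q-E,
$$
where $P,Q,E\ge 0$ pairwise have no common component, $P$ maps onto $N_+$, and $Q$ maps onto $N_-$. Then $P$ and $Q$ are disjoint, both meet $W_z$, and $P\ge\sum S_i$. Since $E$ is exceptional over $X$, we have $H^0(H+2E)=H^0(H)$, and therefore
$$
H^0(H-mQ+2E)=H^0(H-mQ)\qquad\text{for all }m\ge 0.
$$
Finally, $-(K_W+B_W)$ is nef over $Z$, being the sum of $M_W$ and the pullback of $-(K_X+B+M)$.

\medskip
\emph{Step 2.} Next we subtract $Q$ as often as possible. For $m\ge 0$ consider the statement
\begin{equation}\tag{$*_m$}
H^0(H)=H^0(H-P)+H^0(H-mQ).
\end{equation}
It is trivially true for $m=0$. Suppose it holds for some $m$. Since $H$ is base point free, for each point of $P$ there is an element of $H^0(H-mQ)$ which does not vanish at that point as a section of $\OO_W(H)$. In particular $\Bs|H-mQ|\cap P=\emptyset$. Taking the point in $P\cap W_z$, we see from Lemma \ref{l-chevalley} that $(*_m)$ is false for $m\gg 0$.

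Let $m$ be the largest integer for which $(*_m)$ holds, and put $D=H-mQ$. If $D+E$ were big over $Z$, then Lemma \ref{l-lifting} would give
$$
H^0(H-mQ)\subseteq H^0(H-P)+H^0(H-(m+1)Q),
$$
and $(*_{m+1})$ would follow. Thus $D+E$ is not big over $Z$.

\medskip
\emph{Step 3.} We show that $|D|$ defines a fibration in curves for which every $S_i$ is horizontal. Take a higher log resolution $\mu\colon X'\to W$ such that $\mu^*D=D'+G'$, where $G'\ge 0$ is the fixed part of $|\mu^*D|$ and $D'$ is base point free. Let $h\colon X'\to Y'/Z$ be the contraction defined by $D'$, so that $D'\sim h^*A'$ with $A'$ ample over $Z$. Put
$$
R=G'+\mu^*E+\Exc(\mu),
$$
where $\Exc(\mu)$ is the reduced exceptional divisor. Then $D'+R$ is not big over $Z$, because its pushdown to $W$ is $D+E$. In particular $D'$ is not big over $Z$, so $\dim Y'<d:=\dim X$.

By $(*_m)$ there are $g_j'\in H^0(D)=H^0(D')$ with $g_j-g_j'\in H^0(H-P)$. Each $S_i$ is a component of $P$ but not of $H$ or $Q$. Hence $g_j'|_{S_i}=g_j|_{S_i}$, and $g_0'$ generates $\OO_{X'}(D')$ at the generic point of the birational transform $S_i'$ of $S_i$. The $g_j'$ come from sections of $A'$, so they give a rational map $Y'\bir\PP^n$ which is defined at the generic point of $h(S_i')$. The composite $S_i'\bir\PP^n$ is $(1:g_1|_{S_i}:\dots:g_n|_{S_i})$, which is birational onto its image. Therefore $\dim h(S_i')=d-1$. It follows that $\dim Y'=d-1$ and that every $S_i'$ maps onto $Y'$.

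\medskip
\emph{Step 4.} Now we compute degrees on a general fibre $F'$ of $h$. This is a smooth connected projective curve contracted over $Z$. If $R\cdot F'>0$, then $R$ is big over $Y'$, so $lD'+R$ is big over $Z$ for $l\gg 0$. Then so is $l(D'+R)$, contrary to Step 3. Thus $F'$ is disjoint from $\Supp R$. In particular $\mu$ is an isomorphism near $F'$, and the curve $F=\mu(F')$ satisfies
$$
E\cap F=\emptyset,\qquad D\cdot F=0,\qquad K_W\cdot F=2g(F)-2.
$$
The $g_j$ generate $k(X)$ and $F$ is general, so one of them is non-constant on $F$. Hence $mQ\cdot F=H\cdot F>0$, which gives $Q\cdot F\ge 1$. By Step 3, $P\cdot F\ge\sum S_i\cdot F\ge r\ge 1$. On the other hand,
\begin{align*}
0&\ge(K_W+B_W+M_W)\cdot F\\
&=2g(F)-2+P\cdot F+Q\cdot F+\{B_W\}\cdot F+M_W\cdot F,
\end{align*}
and the last two terms are non-negative. We conclude that
\begin{equation}\tag{$**$}
F\simeq\PP^1,\qquad P\cdot F=Q\cdot F=1,\qquad\{B_W\}\cdot F=M_W\cdot F=0.
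\end{equation}
In particular $r=1$, and $S:=S_1$ has coefficient exactly $1$ in $B_W$, hence in $B_{W_0}$.

\medskip
\emph{Step 5.} It remains to use symmetry. Running Steps 1--4 with the same $W_0$ and with $N_+,N_-$ interchanged, we find that exactly one component $T$ of $B_{W_0}$ with coefficient $\ge 1$ maps into $N_-$, and that its coefficient is $1$. The divisors $S$ and $T$ are disjoint. By \ref{ss-pairs} they are the only non-klt places, and $(X,B+M)$ is lc. Their images $N_+$ and $N_-$ are irreducible, so $c=2$.

Return to the contraction $X'\to Y'$ of Step 3. We now know that $P$ and $Q$ are the birational transforms of $S$ and $T$ on $W$. Let $S',T'$ be the birational transforms on $X'$. By $(**)$ both are horizontal over $Y'$, we have $M_{X'}\cdot F'=0$, and $B_{X'}|_{F'}=(S'+T')|_{F'}$ is the sum of two distinct points of $F'\simeq\PP^1$. Since $S'$ maps onto $Y'$, the set $N$ maps onto $Z$.

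Finally, an \'etale morphism is open. So the original generalised pair is lc over a neighbourhood of $z$, and the image of its non-klt locus in the original base is closed and dense, hence is the whole base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-criteria-gen}]
Suppose that some fibre is disconnected. Then condition (2) fails by Theorem \ref{t-main-gen}. Keep the notation of the last proof, and let $L'$ be the pullback of $L$ to $X'$. The curves $F'$ cover a dense subset of $X'$, are contracted over the base, and satisfy $L'\cdot F'=0$ and $S'\cdot F'=1$. So $L'$ is not relatively big, and $L'-tS'$ is not relatively pseudo-effective for any $t>0$. By the choice of $W_0$, the divisor $S$ is a component of the base change of a non-klt place of the original generalised pair. By \ref{ss-etale}, conditions (1) and (3) fail as well.
\end{proof}

\section{\bf Non-klt loci for mirror symmetry}

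A generalised pair $(X,B+M)$ is \emph{dlt} if it is lc and if, over a neighbourhood of the generic point of each non-klt centre, $(X,B)$ is log smooth and $\overline M$ is the pullback of $M$. If in addition $X$ is $\Q$-factorial, then $X$ is klt. Theorem \ref{t-mirror} is the case $M=0$ of the following statement, which contains \cite[Theorem 4.1]{Bir}.

\begin{thm}\label{t-mirror-gen}
Let $(X,B+M)$ be a projective $\Q$-factorial dlt generalised pair such that $B,\overline M$ are $\Q$-divisors and $L:=K_X+B+M$ is pseudo-effective. Let $x$ be a zero-dimensional non-klt centre, and let $\psi\colon Y\to X$ be its blowup, with exceptional divisor $E$. If $\tau_E(L)=0$, then an MMP on $L$ with scaling of an ample divisor ends with a model $X'$ on which $L_{X'}\sim_\Q 0$.
\end{thm}

\subsection{Results used}\label{ss-tools}
We rely on three published results, all of which are also used in \cite{Bir}.

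(1) \emph{MMP with scaling} \cite{BCHM}, \cite[Lemma 4.4]{BZ}. Let $(X,B+M)$ be a projective lc generalised pair with $X$ $\Q$-factorial klt and with $B,\overline M$ rational. One can run an MMP on $L=K_X+B+M$ with scaling of an ample divisor $A$, and it preserves these assumptions. If $L$ is not pseudo-effective, the MMP ends with a Mori fibre space. Otherwise, for each small rational $\epsilon>0$, it reaches in finitely many steps a minimal model of $L+\epsilon A$ on which this divisor is semi-ample.

(2) \emph{ACC} \cite[Theorems 1.5 and 1.6]{BZ}. Consider lc generalised pairs $(X,B+M)$ of bounded dimension such that the coefficients of $B$ lie in a fixed DCC set and a fixed multiple of $\overline M$ is Cartier. The lc thresholds of $\Q$-Cartier prime divisors with respect to them form an ACC set. For those which are projective with $K_X+B+M\equiv 0$, the coefficients of $B$ form a finite set.

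(3) \emph{Numerical dimension zero} \cite[V.1.11]{Nak}, \cite[Proposition 3.3.2]{BCHM}. Let $D$ be a pseudo-effective $\Q$-divisor and $A$ a big divisor on a smooth projective variety, and let $N_\sigma(D)\ge 0$ be Nakayama's negative part. If $D\not\equiv N_\sigma(D)$, then $h^0(\rddown{mD}+lA)\to\infty$ as $m\to\infty$, for some integer $l>0$. Also, it follows from the definition that each component of $N_\sigma(D)$ lies in the stable base locus of $D+\epsilon A$ for small rational $\epsilon>0$.

\begin{proof}[Proof of Theorem \ref{t-mirror-gen}]
\emph{Step 1.} We first find a Mori fibre space on whose fibres $L$ is trivial and $E$ is positive. This argument is taken from \cite[Proposition 8.7]{DHP}, \cite[Lemma 3.1]{Gon12} and \cite{Bir}.

The point $x$ is smooth, and $\dim X$ components of $\rddown{B}$ meet transversally at it. So $Y$ is $\Q$-factorial klt, and $\psi^*L=K_Y+B_Y+M_Y$ where $E$ has coefficient $1$ in $B_Y$. For rational $t\in(0,1)$, the divisor $\psi^*L-tE$ is not pseudo-effective, so an MMP on it ends with a Mori fibre space $g\colon V\to Z$. A subscript $V$ will denote pushdown from $Y$, after pulling back by $\psi$ for divisors on $X$. Let $C$ be a curve in a fibre of $g$.

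As $\rho(V/Z)=1$ and $\dim Z<\dim V$, every pseudo-effective divisor on $V$ is non-negative on $C$. Thus $L_V\cdot C\ge 0>(L_V-tE_V)\cdot C$. Hence $E_V\cdot C>0$, and $(L_V-sE_V)\cdot C=0$ for some $s\in[0,t)$.

The lc threshold of $E_V$ with respect to $(V,B_V-E_V+M_V)$ lies in $[1-t,1]$, so it equals $1$ for small $t$ by \ref{ss-tools}(2). Then the restriction of $(V,B_V-sE_V+M_V)$ to a general fibre of $g$ is lc and numerically trivial. One of its coefficients is $1-s$, and any other value is a coefficient of $B$. If $s>0$ for a sequence of values $t\to 0$, then a subsequence of the numbers $1-s$ is strictly increasing, contradicting \ref{ss-tools}(2). So we can fix $t$ such that
$$
L_V\cdot C=0,\qquad E_V\cdot C>0.
$$

\medskip
\emph{Step 2.} Next we bound spaces of sections. Let $A$ be any ample Cartier divisor on $X$, let $mL$ be Cartier, and let $D\in|mL+A|$. The divisor $\psi^*D-(\mult_xD)E$ is effective, so its pushdown to $V$ is non-negative on $C$. This says that
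$$
\mult_xD\le\frac{A_V\cdot C}{E_V\cdot C}.
$$
The right hand side does not depend on $m$. A section of $mL+A$ is therefore determined by its jet of a fixed order at $x$, and so $h^0(mL+A)$ is bounded independently of $m$.

\medskip
\emph{Step 3.} Termination now follows as in \cite{Dru,Gon11}. Let $\phi\colon W\to X$ be a resolution. By Step 2, applied to the multiples of $A$, and by \ref{ss-tools}(3), we have $\phi^*L\equiv N_\sigma(\phi^*L)$. Hence $L\equiv G:=\phi_*N_\sigma(\phi^*L)$, and $\Supp G$ lies in the stable base locus of $L+\epsilon A$ for small rational $\epsilon>0$. By \ref{ss-tools}(1), the MMP on $L$ with scaling of $A$ reaches a minimal model $X'$ of $L+\epsilon A$ on which this divisor is semi-ample. So $X\bir X'$ contracts $G$. Thus $L_{X'}\equiv 0$, and the MMP ends on $X'$.

\medskip
\emph{Step 4.} To get $L_{X'}\sim_\Q 0$ it is enough to show that $H^1(\OO_{X'})=0$, since numerically trivial line bundles on $X'$ are then torsion. The varieties $X'$ and $V$ are birational and klt, so they have rational singularities and $H^1(\OO_{X'})\simeq H^1(\OO_V)$.

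Since $B_V\ge E_V$ and $M_V$ is pseudo-effective, $-K_V\cdot C=(B_V+M_V)\cdot C>0$. Hence $R^1g_*\OO_V=0$ by Kawamata--Viehweg vanishing, and $H^1(\OO_V)\simeq H^1(\OO_Z)$. As $Z$ is normal, the latter group injects into $H^1(\OO_{Z'})$ for a resolution $Z'\to Z$. But $E$ is a projective space and $E_V$ maps onto $Z$. So $Z'$ is unirational and $H^1(\OO_{Z'})=0$.
\end{proof}

\end{document}
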